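# The discrete Clebsch system is Hamiltonian and linearizes on abelian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kahan–Hirota–Kimura discretization of the Clebsch system is a birational map in six dimensions with four integrals. We prove that, for small step size, it preserves an analytic deformation of the Lie–Poisson bracket of $e(3)$ and is Liouville integrable. In fact it is analytically conjugate to an integrable Lie–Poisson flow, singular fibres included. We also prove that, for every step size, it acts on its general invariant surface as a translation of an abelian surface. As a consequence, the discrete Wronskian relations of Petrera and Suris hold in all orders.

## 1. Introduction

Write $x=(m,p)\in\mathbb C^3\times\mathbb C^3$. Scalar products are complex bilinear, and $|u|^2=\langle u,u\rangle$. For a diagonal matrix $S$, let $S^*$ be its adjugate, so that $Su\times Sv=S^*(u\times v)$. Fix $B=\operatorname{diag}(\omega_1,\omega_2,\omega_3)$ with distinct real entries.

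The Hamiltonian field of a function $f$ for the Lie–Poisson bracket of $e(3)$ is
$$X_f=(m\times f_m+p\times f_p,\ p\times f_m).$$
The four *Clebsch forms* $\mathcal H(x;B)=(c_1,c_2,h_1,h_2)$ are
$$c_1=|p|^2,\quad c_2=\langle m,p\rangle,\quad h_1=|m|^2+\langle p,Bp\rangle,\quad h_2=\langle m,Bm\rangle-\langle p,B^*p\rangle .$$
The first two are Casimirs. The functions $h_1/2$ and $h_2/2$ are in involution and generate
$$X_1=(p\times Bp,\ p\times m),\qquad X_2=(m\times Bm-p\times B^*p,\ p\times Bm).$$
The *discrete Clebsch system* $\Phi_\epsilon:x\mapsto\tilde x$ is the Kahan–Hirota–Kimura discretization of $X_1$ with step $2\epsilon$:
$$\tilde m-m=\epsilon(\tilde p\times Bp+p\times B\tilde p),\qquad \tilde p-p=\epsilon(\tilde p\times m+p\times\tilde m).\tag{1}$$
Put $\Phi=\Phi_1$. Then $\Phi_\epsilon(x)=\epsilon^{-1}\Phi(\epsilon x)$, and $-\Phi$ is an involution.

### Previous results

Petrera and Suris [PS1] proved that the Hirota–Kimura Euler top [HK] is bi-Hamiltonian. Following [BHQ], they contracted an invariant volume with an integral, and they noted that the resulting bracket can be rescaled by any integral. They also expressed each discrete orbit through elliptic functions whose amplitudes and modulus depend on the integrals. Hone and Petrera [HP] treated further three-dimensional systems.

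For (1), the following is known.

* Petrera, Pfadler and Suris [PPS1] proved, with computer assistance, that there are four independent integrals and that each orbit lies on four quadrics. They left the Hamiltonian structure and the solution open. They conjectured that such discretizations preserve algebraic complete integrability, although they later doubted this in full generality [PPS2].
* Petrera and Suris [PS2] gave compact formulas and proofs for simple integrals and for an invariant volume. They established Wronskian relations of orders $1$ to $4$, partly by computer algebra, and proposed that such relations hold in all orders.
* Tsiganov [T] found new invariant Poisson bivectors for the continuous Clebsch flow and briefly discussed (1).

Contracting the volume with all four integrals gives only a bracket of rank two, with every integral a Casimir. To my knowledge, neither an invariant deformation of the rank-four $e(3)$ bracket nor the linearization of (1) was known.

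### New results

Put $B_\sigma=B(1-\sigma B)^{-1}$ and $\hat{\mathcal H}(x)=\mathcal H(x;B_{2|p|^2})$. Since $|p|^2$ is a Casimir, the four components of $\hat{\mathcal H}$ are in involution.

**Theorem 1.** *There are real-analytic germs $\Psi(x)=x+O(\|x\|^3)$ at $0\in\mathbb R^6$ and $K(c)=h_1+O(\|c\|^2)$ at $0\in\mathbb R^4$, where $c=(c_1,c_2,h_1,h_2)$, such that $\Psi\Phi\Psi^{-1}$ is the time-one map of the Lie–Poisson Hamiltonian $K\circ\hat{\mathcal H}$.*

The form $h_1+Nc_1$ is positive definite for large $N$, so the conjugacy holds on a $\Phi$-invariant real neighbourhood $\mathcal U$ of $0$. Pull back the $e(3)$ bracket by $\epsilon^{-1}\Psi(\epsilon x)$. This gives an analytic bracket
$$\{\,,\}_\epsilon=\{\,,\}_{e(3)}+O(\epsilon^2)\quad\text{on }\epsilon^{-1}\mathcal U,$$
for which **$\Phi_\epsilon$ is Poisson and Liouville integrable**. The domain contains any given bounded set once $\epsilon$ is small.

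**Theorem 2.** *Every $x\in\mathbb C^6$ outside a proper algebraic subset lies on a $\Phi$-invariant intersection of four quadrics that is an affine part of an abelian surface. On this surface $\Phi$ is a translation. In particular, the coordinates of $\Phi^n(x)$ are ratios $\vartheta_i(u+nv)/\vartheta_0(u+nv)$ of theta functions of two variables.*

**Theorem 3.** *For every $n\ge1$, the three functions*
$$W_i=(m_i\circ\Phi^n)\,p_i-m_i\,(p_i\circ\Phi^n),\qquad i=1,2,3,$$
*satisfy a nontrivial linear relation with constant coefficients along each orbit.*

By scaling, Theorems 2 and 3 hold for every $\epsilon\neq0$. I do not claim that the bracket of Theorem 1 is rational, and I do not treat the discretizations of the other flows of the Clebsch hierarchy.

### Method

As in [PS1], we first identify the discrete invariant manifolds with continuous ones whose amplitudes and modulus depend on the integrals (§3). The map then becomes $\exp(aX_1+bX_2)$, where $a,b$ are integrals (§4).

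With two degrees of freedom this does not yet give a Poisson map. We need the modulus to be a Casimir and $a\,dh_1+b\,dh_2$ to be closed. Rescaling by an integral supplies one free function. A master symmetry (§5) supplies a second, and together they meet both conditions (§6).

## 2. Preliminaries

The transformations
$$(m,p,B)\mapsto(\lambda m,\ \lambda'p,\ (\lambda/\lambda')^2B+t)\tag{2}$$
preserve the span of the Clebsch forms and the span of $X_1,X_2$. Let $\tau(m,p)=(m,-p)$. This involution commutes with $\Phi$ and preserves $X_1,X_2$.

**Lemma 4.** *The set $\Sigma$ where $X_1,X_2$ are dependent has codimension at least two. Off $\Sigma$, the differential $d\mathcal H$ has rank four and its kernel is spanned by $X_1,X_2$.*

*Proof.* We have $(p\times m)\times(p\times Bm)=\det(p,m,Bm)\,p$. Hence $\Sigma$ lies in the irreducible hypersurface $\det(p,m,Bm)=0$. The points with $m=0$ and $p_1p_2p_3\ne0$ lie on this hypersurface but not in $\Sigma$.

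Off $\Sigma$ we have $p\ne0$, so $dc_1,dc_2$ are independent. The Poisson tensor kills them and sends $dh_1,dh_2$ to independent vectors. ∎

**Lemma 5.** *Let $f_n$ be homogeneous polynomials of degree $n$ on $\mathbb C^N$. If $|f_n|\le CR^n$ on a nonempty open set, then $\sum f_n$ converges near $0$.*

*Proof.* Take $x_0$ in that set. The number $f_n(v)$ is the coefficient of $t^n$ in $f_n(x_0+tv)$. Cauchy's estimate therefore gives $|f_n(v)|\le CR^n$ on a fixed ball about $0$. Now use homogeneity. ∎

We use one classical theorem, due to Adler, van Moerbeke, Mumford and Haine [AvM1, H, AvM2].

**Theorem A.** *For $(B,c)$ outside a proper algebraic subset of $\mathbb C^3\times\mathbb C^4$, the surface $\{\mathcal H(x;B)=c\}$ is $A\setminus\mathcal D$, where $A$ is an abelian surface and $\mathcal D$ is a smooth ample curve of genus $9$. The coordinates have at most simple poles on $\mathcal D$. The fields $X_1,X_2$ extend to independent translation-invariant fields on $A$.*

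It is usually stated for Manakov's quadrics on $so(4)$, namely $\operatorname{Pf}\Omega$ and $\sum_{j\ne i}\Omega_{ij}^2/(b_i-b_j)$. These span the Clebsch forms if $b_i=(\omega_i-t)^{-1}$, $b_4=0$, $\Omega_{jl}=\sqrt{b_j}\sqrt{b_l}\,m_i$ and $\Omega_{i4}=\sqrt{-1}\sqrt{b_i}\,p_i$. Here and below, $(i,j,l)$ is a cyclic permutation of $(1,2,3)$.

## 3. An explicit normal form for the invariant surfaces

### 3.1. Solving for the momenta

Set $\epsilon=1$ and $U=\langle p,Bp\rangle$. By [PPS1] and [PS2, §5], the functions
$$\alpha=\frac{|p|^2}{1-U},\qquad \beta=\frac{\langle p,\tilde p\rangle}{1+\langle p,B\tilde p\rangle}$$
are integrals of $\Phi$. These are the only earlier results on (1) that we use. Put
$$C=1+\alpha B,\quad D=1-\beta B,\quad s=\alpha+\beta,\quad \Delta=\det C,\quad J=CD^{-1}.$$
Then $C-D=sB$, $\beta C+\alpha D=s$, and
$$\langle p,Cp\rangle=\langle\tilde p,C\tilde p\rangle=\alpha,\qquad\langle p,D\tilde p\rangle=\beta.\tag{3}$$
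We compute at general points. Identities between analytic functions then extend by continuity.

For given $p,\tilde p$, the pair $m^0=-s^{-1}Dp\times C\tilde p$, $\tilde m^0=-s^{-1}Cp\times D\tilde p$ solves (1). The first equation is immediate. For the second, (3) gives
$$s(\tilde p\times m^0+p\times\tilde m^0)=-\alpha Dp+\beta C\tilde p-\beta Cp+\alpha D\tilde p=s(\tilde p-p).$$
Subtracting from (1), we find that $m-m^0=\tilde m-\tilde m^0$ is parallel to $p+\tilde p$. So for some scalar $k$,
$$sm=k(p+\tilde p)-Dp\times C\tilde p,\qquad s\tilde m=k(p+\tilde p)-Cp\times D\tilde p.\tag{4}$$
Pairing these equations with $Dp$ and $D\tilde p$ gives
$$k=\frac{\langle m,Dp\rangle}{1-U}=\frac{\langle\tilde m,D\tilde p\rangle}{1-\tilde U}.$$
Thus $k$ is an integral, analytic at $0$. (Related identities appear in [PS2].) Define two more integrals $\gamma,\eta$ by
$$s\gamma=2(\alpha\Delta+k^2),\qquad\gamma=\Delta+\eta.\tag{5}$$

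Put $\theta=\sqrt{\alpha\Delta}/k$, $\Lambda=\theta J^{-1}$, and
$$y=\alpha^{-1/2}C^{1/2}p,\qquad \mu=\alpha^{-1/2}C^{1/2}(sm-kp)/k.$$
Write $z=\tilde y$. Then $|y|^2=|z|^2=1$, and (4) becomes
$$\mu=z-\Lambda y\times z,\qquad\tilde\mu=y+\Lambda z\times y.\tag{6}$$

**Lemma 6.** *The following forms take the same values at $(\mu,y)$ and at $(\tilde\mu,z)$:*
$$N_0=|y|^2,\qquad N_1=\langle\mu,\Lambda y\rangle,\qquad N_2=|\mu|^2-|\Lambda y|^2,$$
$$N_3=|\Lambda\mu|^2-2\langle\mu,\Lambda^*y\rangle+|\Lambda y|^2+|\Lambda^*y|^2.$$

*Proof.* The substitution $(y,z)\mapsto(-z,-y)$ sends $(\mu,y)$ to $-(\tilde\mu,z)$. So it suffices to show that each $N_a(\mu,y)$, expressed through $y,z$, is invariant under this substitution.

We have $N_0=1$, $N_1=\langle z,\Lambda y\rangle$ and $N_2=1-N_1^2$. Put $g=\langle y,\Lambda^*z\rangle$. Since $\Lambda\mu=\Lambda z-y\times\Lambda^*z$,
$$\begin{aligned}N_3={}&|\Lambda y|^2+|\Lambda z|^2+|\Lambda^*y|^2+|\Lambda^*z|^2-g^2-2g\\&+2\det(\Lambda y,z,\Lambda^*y)-2\det(\Lambda z,y,\Lambda^*z).\end{aligned}$$
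All four expressions are invariant. ∎

Now regard $q=(\alpha,k,\eta)$ as independent parameters near $0$, with $s$ and $\beta=s-\alpha$ determined by (5). Define quadratic forms in $x$:
$$E_1=\langle p,Cp\rangle,\qquad E_2=\langle m,Dp\rangle+kU,$$
$$E_3=\langle m,Cm\rangle-2k\langle m,Bp\rangle+\langle p,BC^*p\rangle+\eta U.$$
Expanding with $D=C-sB$, $\alpha B^2C^{-1}=B-BC^{-1}$ and (5) gives
$$\begin{gathered}\alpha N_0=E_1,\qquad \alpha kN_1=\theta(sE_2-kE_1),\\ \alpha k^2N_2=s^2E_3-2skE_2+(k^2-\alpha\Delta)E_1.\end{gathered}\tag{7}$$
At the actual parameter values $q=q(x)$, the relation $N_2=1-N_1^2$ reads $\alpha k^2N_2=\alpha k^2-\Delta\beta^2$. Together with (3) and the formula for $k$, this yields
$$(E_1,E_2,E_3)=(\alpha,k,\eta).\tag{8}$$
The last equation can be solved for $\eta$ by dividing by $1-U$. Hence $\eta$ is analytic at $0$, and $q(x)=(c_1,c_2,h_1)+O(\|x\|^4)$.

### 3.2. The four forms are Clebsch forms

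The next computation is in the spirit of the linear equivalences between tops on $so(4)$ and $e(3)$ [Bo].

Put $\rho_i^2=1+\Lambda_i^{-2}$, $d=\det\Lambda$ and $w=(\Lambda^*)^{-1}\mu-y$. Let
$$Q=\sum_i(w_i^2-2\rho_i^2w_iy_i+\rho_j^2\rho_l^2y_i^2).$$
Substitution gives
$$\begin{aligned}N_1/d&=\langle w,y\rangle+|y|^2,\\ (N_2+N_3)/d^2&=\textstyle\sum\rho_i^2w_i^2+2\langle w,y\rangle+|y|^2,\\ N_3/d^2&=\textstyle Q+4\langle w,y\rangle+(3-\sum\rho_i^2)|y|^2.\end{aligned}$$
So the span $\mathcal V$ of the $N_a$ is also spanned by $|y|^2$, $\langle w,y\rangle$, $\sum\rho_i^2w_i^2$ and $Q$.

Let $\pi_1,\pi_2,\pi_3$ be the elementary symmetric functions of the $\rho_i$. Put $u_i=w_i+\rho_j\rho_ly_i$ and $v_i=w_i-\rho_j\rho_ly_i$. For a polynomial $f(t)$, write
$$[f]=\sum_i\big(f(\rho_i)u_i^2+f(-\rho_i)v_i^2\big).$$
The following forms lie in $\mathcal V$:
$$[t]=4\pi_3\langle w,y\rangle,\qquad [t^2]=2\textstyle\sum\rho_i^2w_i^2+2\pi_3^2|y|^2,$$
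$$[t^3-\pi_3]=-2\pi_3Q,\qquad \textstyle\sum\rho_i^2u_iv_i=\sum\rho_i^2w_i^2-\pi_3^2|y|^2.$$
With $g_i=\rho_j+\rho_l$, define
$$M_i^\circ=\rho_ig_i\sqrt{\rho_i/g_i}\;u_i,\qquad P_i^\circ=\sqrt{\rho_i/g_i}\;v_i,\qquad B^\circ=\operatorname{diag}(-\rho_j^2\rho_l^2).$$
Compare coefficients, using $\pi_1=\rho_i+g_i$ and $\pi_2=\rho_ig_i+\rho_j\rho_l$. The Clebsch forms of $(M^\circ,P^\circ;B^\circ)$ satisfy
$$c_2=\textstyle\sum\rho_i^2u_iv_i,\qquad -2g_1g_2g_3\,c_1=[t^3-\pi_1t^2+\pi_2t-\pi_3],$$
$$h_1+\pi_2^2c_1=[\pi_2t^2-\pi_3t],\qquad \pi_3^{-2}h_2+\pi_1^2c_1=[t^2-\pi_1t].$$
Hence they all lie in $\mathcal V$.

We now remove the singular factors. Put
$$\Gamma_{jl}=\frac{2(\alpha\Delta+k^2J_jJ_l)}s=\gamma+2k^2\frac{J_jJ_l-1}{s},\qquad \xi_i=\frac{J_i^2-1}{2s}=\frac{\omega_i(C_i+D_i)}{2D_i^2}.$$
These are analytic in $q$, because $J_i=1+s\omega_i/D_i$. Let $r_i=\sqrt{\Gamma_{ii}}$ and $n_i=\sqrt{2C_ir_i/(r_j+r_l)}$, both equal to $1$ at $q=0$. Define
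$$\begin{aligned}M_i&=n_ir_i\frac{r_j+r_l}2\Big(J_jJ_l\,m_i+\frac{r_jr_l-\Gamma_{jl}}{2k}\,p_i\Big),\\ P_i&=n_i\Big(\frac{r_jr_l+\Gamma_{jl}}2\,p_i-kJ_jJ_l\,m_i\Big),\\ B'&=\operatorname{diag}(\gamma\xi_i-4k^2\xi_j\xi_l).\end{aligned}\tag{9}$$
Every $\Gamma_{jl}$, including $\Gamma_{ii}$, is congruent to $\gamma$ modulo $k^2$. So (9) is real-analytic in $q$, and it reduces to $(m,p,B)$ at $q=0$.

Put $\nu^2=s/(2\alpha\Delta)$. We may take $\rho_i=\nu r_i$, and then
$$w_i=\nu^2\sqrt{C_i/\alpha}\,(2kJ_jJ_lm_i-\Gamma_{jl}p_i).$$
It follows that $(M^\circ,P^\circ)$ is a scalar multiple of $(2k\nu^2M,-P)$. Since $\Gamma_{ii}=\gamma+4k^2\xi_i$, the matrix $B^\circ/(2k\nu^2)^2-B'$ is scalar. Thus the two triples are related by (2).

The four independent forms $\mathcal H(M,P;B')$ therefore span $\mathcal V$. By Lemma 6 they are conserved by $\Phi$. By (7) their span contains $E_1,E_2,E_3$. Both conclusions extend to all small $q$ by continuity.

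### 3.3. The first conjugation

**Proposition 7.** *There are real-analytic germs $\Psi_1(x)=x+O(\|x\|^3)$ and $\sigma(c)$ with the following properties. Put $F=\Psi_1\Phi\Psi_1^{-1}$, and define $c(x)$ implicitly by $c=\mathcal H(x;B_{\sigma(c)})$.*

1. *$c\circ F=c$, and $\Psi_1^{-1}$ is linear on each fibre of $c$.*
2. *$F$ commutes with $\tau$, the function $\sigma$ is even in $c_2$, and $\sigma=2c_1$ when $c_2=0$.*
3. *$F$ is symplectic on each Lie–Poisson leaf $\{c_1=\mathrm{const}\ne0,\ c_2=0\}$.*

*Proof.* The matrices $1,B,B^2$ are independent. So there are unique analytic $e(q),t(q),\sigma(q)$, equal to $1,0,0$ at $q=0$, with $eB'+t=B_\sigma$.

We have $\beta=\alpha+O(\|q\|^2)$, hence $B'=\gamma(B+2\alpha B^2)+O(\|q\|^2)$. Also $B'=\gamma B$ when $\alpha=k=0$. Therefore $\sigma(\alpha,0,\eta)/(2\alpha)$ is analytic and equals $1$ at $0$. Define
$$\lambda'^2=\frac{\sigma(\alpha,0,\eta)}{2\alpha\gamma^2},\qquad\lambda=\lambda'\sqrt e,\qquad L(q)x=(\lambda M,\lambda'P),$$
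and put $\Psi_1(x)=L(q(x))x$.

By §3.2, $c=\mathcal H(L(q)x;B_{\sigma(q)})$ is conserved. Moreover (8) takes the form $q=\mathcal E(q)c$, where $\mathcal E$ is an analytic matrix with $\mathcal E(0)c=(c_1,c_2,h_1)$. So $q$, and with it $\sigma$ and $L$, is an analytic function of $c$. This proves (1).

The construction is equivariant under $\tau$, which changes the signs of $k$ and $c_2$. In particular $k=0$ when $c_2=0$. In that case (9) reads $M=\gamma J^*C^{1/2}m$, $P=\gamma C^{1/2}p$. Hence $c_1=\lambda'^2\gamma^2\alpha=\sigma/2$, proving (2).

For (3), write $(\mathsf m,\mathsf p)=(\lambda M,\lambda'P)$. Equations (4) with $k=0$ become
$$\mathsf m=-\mathsf p\times G\tilde{\mathsf p},\qquad\tilde{\mathsf m}=-G\mathsf p\times\tilde{\mathsf p},\qquad G=\frac{\lambda\sqrt\Delta}{\lambda'^2s\gamma}\,J.$$
This is the discrete Neumann system of [MV], with a matrix that depends on the integrals. By (5),
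$$c_1G^2=\frac{e\gamma J^2}{2s}=B_{2c_1}+\zeta$$
for a scalar $\zeta(\alpha,\eta)$. So on a leaf, $dG=G^{-1}d\zeta/(2c_1)$.

The leaf is the cotangent bundle of a sphere. Up to sign, its Liouville form is $\varpi=c_1^{-1}\langle\mathsf p\times\mathsf m,d\mathsf p\rangle$. We obtain
$$\varpi-F^*\varpi=\langle G\tilde{\mathsf p},d\mathsf p\rangle+\langle G\mathsf p,d\tilde{\mathsf p}\rangle=d\langle\mathsf p,G\tilde{\mathsf p}\rangle-\frac{\langle\mathsf p,G^{-1}\tilde{\mathsf p}\rangle}{2c_1}\,d\zeta.$$
By the last equation of (3), $\langle\mathsf p,G^{-1}\tilde{\mathsf p}\rangle$ depends only on $\alpha,\eta$. On the leaf, $\sigma(\alpha,0,\eta)=2c_1$ makes $\alpha$ a function of $\eta$. So the right-hand side is closed. ∎

The last step is an instance of the spectrality property of Bäcklund transformations [KS].

## 4. The map is a translation

In this section $X_j$ denotes $X_j(x;B_{\sigma(c(x))})$, and $X_j^0$ denotes $X_j(x;B)$. The fields $X_1,X_2$ commute and are tangent to the fibres of $c$.

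**Proposition 8.** *There are real-analytic germs $a(c),b(c)$, even in $c_2$, with $(a,b)(0)=(2,0)$ and $F=\exp(a(c)X_1+b(c)X_2)$.*

*Proof.* **Step 1: the times are analytic in $x$.** For constants $a,b$, write $\varphi_{a,b}=\exp(aX_1+bX_2)$. Let $x\notin\Sigma$. The equation
$$t^{-3}\big(c(tx+t^2v)-c(tx)\big)=0$$
is analytic at $t=0$, where it becomes $d\mathcal H_x(v)=0$. By Lemma 4, it defines a smooth family of surfaces in the variable $v$.

The map $(a,b)\mapsto t^{-2}(\varphi_{a,b}(tx)-tx)$ takes values in these surfaces. At $t=0$ it equals $aX_1^0(x)+bX_2^0(x)$, so it is a local parametrization. The point $t^{-2}(F(tx)-tx)$ lies on the same surface and equals $2X_1^0(x)$ at $t=0$.

Hence there are unique analytic $a(t,x),b(t,x)$, equal to $2,0$ at $t=0$, with $F(tx)=\varphi_{a,b}(tx)$. By uniqueness, their coefficients of $t^n$ are holomorphic on $\mathbb C^6\setminus\Sigma$ and homogeneous of degree $n$. By Hartogs' theorem these coefficients are polynomials. Cauchy's estimates in $t$ and Lemma 5 now give analytic germs $a(x),b(x)$ with
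$$F(x)=\varphi_{a(x),b(x)}(x).$$
They are real and $\tau$-invariant, again by uniqueness.

**Step 2: Theorem A applies to most fibres.** Let $\mathcal N\subsetneq\mathbb C^7$ be the Zariski closure of the set where the conclusion of Theorem A fails. It is invariant under (2).

Suppose that $(B_{\sigma(c)},c)\in\mathcal N$ for all small $c$. By scaling, $(B_{\sigma(tc)},c)\in\mathcal N$ for small $t\neq0$. Since $\sigma(tc)=2tc_1+O(t^2)$, it follows that $(B_\sigma,c)\in\mathcal N$ for all small $\sigma,c$. The matrices $eB_\sigma+t$ fill an open set, so $\mathcal N$ has interior points, a contradiction. Thus Theorem A applies for a dense open set of small $c$.

**Step 3: the times are constant on fibres.** In the frame $X_1,X_2$, the differential of $F$ along the fibres is
$$\mathcal A=1+\begin{pmatrix}X_1a&X_2a\\X_1b&X_2b\end{pmatrix}.$$
This matrix is close to $1$ near the origin.

Take a fibre as in Step 2. By Proposition 7(1), on this fibre $F$ agrees with $L\Phi L^{-1}$ for a constant matrix $L$. It therefore extends to a birational self-map of the abelian surface $A$. Such a map is an affine automorphism, and $\mathcal A$ is its constant linear part.

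The map $x\mapsto-x$ reverses both quadratic fields, so its linear part on $A$ is $-1$. Since $-\Phi$ is an involution, $\mathcal A^2=1$. As $\mathcal A+1$ is invertible, $\mathcal A=1$. So $F$ is a translation of $A$. By density, $X_ja=X_jb=0$ near $0$.

**Step 4: the times are analytic in $c$.** This is a composite-function statement of the kind studied in [Ma]. We prove it directly.

Let $f$ be an analytic germ with $X_1f=X_2f=0$. The germ $\{X_1\wedge X_2=0\}$ has codimension at least two. Indeed, the initial form of a common factor of the components would divide $X_1^0\wedge X_2^0$.

Off this set, $dc$ has rank four. Writing $c^1,\dots,c^4$ for the components of $c$, we get $df=\sum f_i\,dc^i$ with unique holomorphic $f_i$. The $f_i$ extend by Hartogs' theorem and are again killed by $X_1,X_2$.

Thus all derivatives $\partial^If/\partial c^I$ are analytic germs. Their values at $x=0$ define a formal Taylor series $\hat f(c)$. The identity
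$$d(f-\hat f\circ c)=\sum_i(f_i-\hat f_i\circ c)\,dc^i$$
shows, by induction on the order of vanishing for all such $f$ at once, that $f=\hat f\circ c$ formally.

Near a point outside $\Sigma$, solve $t^{-2}c(tx)=c'$ by an analytic function $x(t,c')$, with $c'$ in an open set. Then $\hat f(t^2c')=f(tx(t,c'))$ is analytic in $(t,c')$. By Lemma 5, $\hat f$ converges. Apply this to $f=a$ and $f=b$. ∎

### Proof of Theorem 2

Freeze the parameters at $q(x)$, and let $S_x$ be the common level set of $N_0,N_1/\theta,N_2,N_3$ through $x$. In the coordinates $(m,p)$, its equations have coefficients rational in $x$.

By Steps 2 and 3, the assertion holds for $S_x$ when $x$ lies in a nonempty Euclidean open subset of $\mathbb C^6$. That subset contains a point whose coordinates are algebraically independent over $\mathbb Q(\omega_1,\omega_2,\omega_3)$. So the assertion holds for the geometric generic member of the algebraic family $S_x$. It therefore spreads out to a nonempty Zariski open set. ∎

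### Proof of Theorem 3

Take $S_x=A\setminus\mathcal D$ as in Step 3. The Klein four-group $\mathsf V$ of diagonal rotations acts simultaneously on $m$ and $p$. It commutes with $L$ and $\Phi$ and preserves $X_1,X_2$. So it acts faithfully on $A$ by translations.

Let $\Theta=\mathcal D/\mathsf V\subset A/\mathsf V$. Since $\mathcal D^2=16$, we have $\Theta^2=4$. The involution $\iota=-\Phi^n$ descends to $A/\mathsf V$. It has linear part $-1$, hence sixteen fixed points.

The divisor $\Theta+\iota^*\Theta$ is ample with self-intersection $16$. So the space $\mathcal L$ of functions with poles bounded by it has dimension $8$, and the higher cohomology vanishes. At a fixed point, the line bundle has the invariant generator $1/(f\cdot\iota^*f)$, where $f$ is a local equation of $\Theta$. The holomorphic Lefschetz formula gives
$$\operatorname{tr}(\iota^*|\mathcal L)=16/4=4.$$
Hence the anti-invariant part of $\mathcal L$ has dimension $2$.

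The three functions $W_i$ are $\mathsf V$-invariant, lie in $\mathcal L$, and satisfy $\iota^*W_i=-W_i$. They are therefore linearly dependent on $S_x$.

Consequently, for all integers $n_1,n_2,n_3$, the rational function $\det\big(W_i(\Phi^{n_j}x)\big)_{i,j}$ vanishes on an open set, and so vanishes identically. Along any well-defined orbit, the vectors $(W_1,W_2,W_3)$ thus span at most a plane. ∎

## 5. A master symmetry

We need a way to change the modulus $\sigma$ while keeping the linear structure of the fibres. The field below was suggested by the freedom to move the divisor at infinity in its linear system, as in [AvM2]. Only the explicit formulas are used.

In this section $B$ is variable. Let $e_1,e_2,e_3$ be the elementary symmetric functions of its entries. Put $W=\langle m,Bp\rangle$ and $\delta=(e_1c_1-h_1)/2$. Define a vector field $Z$ in the variables $(m,p,B)$ by
$$\begin{aligned}Zp&=Wp+(\delta-c_1B)m,\\ Zm&=Wm+\big(\delta(B-e_1)+c_1B^*-h_2\big)p+2c_2(e_1-B)m,\\ ZB&=4c_2B^2.\end{aligned}$$
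It is tangent to the family $B_\sigma$, with $Z\sigma=4c_2$.

**Lemma 9.** *We have*
$$\begin{aligned}Zc_1&=2\delta c_2,& Zh_1&=2c_2(2e_1h_1-e_1\delta-e_2c_1-3h_2),\\ Zc_2&=2e_1c_2^2-2\delta^2-2c_1h_2,\quad& Zh_2&=2c_2(2e_1h_2-e_2\delta+4e_3c_1).\end{aligned}\tag{10}$$
*Moreover, $[X_j,Z]=c_2(T_{1j}X_1+T_{2j}X_2)$, where the $T_{ij}$ are analytic functions of $B$ alone, for $B$ with distinct entries.*

*Proof.* Formulas (10) follow by differentiation, using
$$B^*=B^2-e_1B+e_2,\qquad BB^*=e_3,\qquad ZB^*=4c_2(e_1B^*-e_3).$$
In each case the terms containing $W$ cancel. For example, their coefficient in $Zh_1$ is $2(h_1+2\delta-e_1c_1)=0$.

By (10), the polynomial field $[X_j,Z]$ kills $B$ and $\mathcal H$. By Lemma 4 and Hartogs' theorem,
$$[X_j,Z]=f_{1j}X_1+f_{2j}X_2,$$
where the $f_{ij}$ are quadratic forms in $x$, analytic in $B$. Since $Z$ is odd under $\tau$, they are bilinear in $m$ and $p$.

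For $j=1$ it suffices to compute the $p$-component. We have $X_1W=\det(p,m,Bm)$ and $B(p\times Bp)=-p\times B^*p$. Therefore
$$\begin{aligned}X_1(Zp)-Z(p\times m)={}&\det(p,m,Bm)\,p-W\,p\times m-c_1\,m\times Bm\\&+2c_2\,p\times Bm-2e_1c_2\,p\times m.\end{aligned}$$
Cramer's rule gives
$$\det(p,m,Bm)\,p=c_1\,m\times Bm-c_2\,p\times Bm+W\,p\times m.$$
Hence $[X_1,Z]=c_2(X_2-2e_1X_1)$.

The Jacobi identity now gives $[X_1,[X_2,Z]]=[X_2,[X_1,Z]]=0$, so $X_1f_{i2}=0$. Write $f_{i2}=\langle Rm,p\rangle$. The part of $X_1f_{i2}$ quadratic in $m$ is $\langle Rm,p\times m\rangle$. It vanishes identically only if $R$ is scalar. So $f_{i2}$ is a multiple of $c_2$. ∎

## 6. Proof of Theorem 1

**Two symmetries.** Work in the space of variables $(x,\sigma,a,b)$ near $(0,0,2,0)$. Evaluate the Clebsch forms and fields at $B_\sigma$, and put $Y=aX_1+bX_2$. By homogeneity and Lemma 9, $Y$ commutes with both
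$$S_1=c_2^2\,(x\cdot\partial_x-a\partial_a-b\partial_b),$$
$$S_2=c_2Z+c_2^2\big((aT_{11}+bT_{12})\partial_a+(aT_{21}+bT_{22})\partial_b\big).$$

Put $\ell=c_2^2$ and $\kappa=(c_1,\ell,h_1,h_2)$. By (10), $S_1$ and $S_2$ project to analytic fields in the variables $(\kappa,\sigma,a,b)$. All components of the projections are divisible by $\ell$, and their $\kappa$-components are $O(\|\kappa\|^2)$. In addition,
$$S_1\sigma=0,\qquad S_2\sigma=4\ell,\qquad S_1a=-\ell a.\tag{11}$$

For constants $\psi,\chi$, let $g_{\psi,\chi}$ be the time-one map of $\psi S_1+\chi S_2$. Both fields vanish at $x=0$. So this map and its projection are defined near the base point, uniformly for $(\psi,\chi)$ in any bounded set.

**Moving the data.** Propositions 7 and 8 give analytic functions $\sigma(\kappa),a(\kappa),b(\kappa)$. Let $\mathcal G$ be their graph, and let $a_0,b_0$ be the restrictions of $a,b$ to $\ell=0$.

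Consider a leaf with $c_2=0$, $c_1\neq0$ and symplectic form $\Omega$. The Lie derivative of $\Omega$ along $a_0X_1+b_0X_2$ is $\pm\frac12d(a_0\,dh_1+b_0\,dh_2)$. This two-form is invariant under the flow, so it equals $F^*\Omega-\Omega$. Proposition 7(3) and Lemma 4 therefore give
$$\partial_{h_2}a_0=\partial_{h_1}b_0.\tag{12}$$

The projection of $g_{\psi,\chi}$ fixes $\{\ell=0\}$ pointwise and changes $\kappa$ by $O(\|\kappa\|^2)$. It therefore takes $\mathcal G$ to another graph,
$$\sigma=2c_1+\ell\,\mathsf S(\kappa,\psi,\chi),\quad a=a_0+\ell\,\mathsf A(\kappa,\psi,\chi),\quad b=b_0+\ell\,\mathsf B(\kappa,\psi,\chi),\tag{13}$$
with $\mathsf S,\mathsf A,\mathsf B$ real-analytic. By (11) and $a(0)=2$,
$$\mathsf S(0,\psi,\chi)=\mathsf S_0+4\chi,\qquad\partial_\psi\mathsf A(0,\psi,\chi)=-2,\tag{14}$$
where $\mathsf S_0$ is a constant.

**Making the modulus a Casimir.** By (14) and the implicit function theorem, $\mathsf S=0$ has an analytic solution $\chi=\chi(\kappa,\psi)$, with $\chi(0,\psi)=-\mathsf S_0/4$.

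**Making the one-form closed.** Substitute this $\chi$ into $\mathsf A$ and $\mathsf B$, and call the results $\mathsf A'(\kappa,\psi)$ and $\mathsf B'(\kappa,\psi)$. We seek $\psi(\kappa)$ with
$$\partial_{h_2}\big[\mathsf A'(\kappa,\psi(\kappa))\big]=\partial_{h_1}\big[\mathsf B'(\kappa,\psi(\kappa))\big],\qquad\psi|_{h_2=0}=0.\tag{15}$$
This is an analytic quasilinear equation of first order. By (14), the coefficient of $\partial_{h_2}\psi$ equals $-2$ at $\kappa=0$. The Cauchy–Kovalevskaya theorem gives a real-analytic solution.

With these functions $\psi(\kappa)$ and $\chi(\kappa)$, equations (13) become $\sigma=2c_1$, $a=\hat a(\kappa)$, $b=\hat b(\kappa)$. By (12) and (15), $\partial_{h_2}\hat a=\partial_{h_1}\hat b$. Hence there is a real-analytic $K(c)$, vanishing at $h_1=h_2=0$, with
$$2\,\partial_{h_1}K=\hat a,\qquad2\,\partial_{h_2}K=\hat b.$$
Since $(\hat a,\hat b)(0)=(2,0)$, we have $K=h_1+O(\|c\|^2)$. Since $c_1,c_2$ are Casimirs,
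$$X_{K\circ\hat{\mathcal H}}=\hat a\,X_1(x;B_{2c_1})+\hat b\,X_2(x;B_{2c_1}).\tag{16}$$

**The conjugacy.** Given small $x$, compute $\kappa$ from $\hat{\mathcal H}(x)$. Let $\Xi(x)$ be the $x$-component of
$$g_{\psi(\kappa),\chi(\kappa)}^{-1}\big(x,\ 2c_1,\ \hat a(\kappa),\ \hat b(\kappa)\big).$$
Then $\Xi$ is real-analytic and $\Xi(x)=x+O(\|x\|^5)$.

By construction, the displayed point lies over $\mathcal G$. Over $\mathcal G$, the time-one map of $Y$ is $F$, by Proposition 8. The parameters $\psi,\chi$ are constant along the flow (16), and each $g_{\psi,\chi}$ commutes with the flow of $Y$. Therefore
$$F\circ\Xi=\Xi\circ\exp X_{K\circ\hat{\mathcal H}}.$$
The germ $\Psi=\Xi^{-1}\circ\Psi_1$ has all the required properties. ∎
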